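# Efficient choice of order and window for forecasting non-stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** An autoregressive forecast of the next value of a time series needs an order $p$ and a number $N$ of recent observations to fit it on. Using all $T$ observations amounts to assuming stationarity. We give a validation procedure that makes both choices. For linear processes with arbitrary coefficient drift, we prove that it satisfies an oracle inequality with leading constant tending to one, for the next observation of the same realisation. Consequently it matches the best stationary or local Yule-Walker forecast, provided that the drift is regular and the best order grows faster than $\log T$. We also find the exact asymptotic minimax risk of forecasting time-varying autoregressions of diverging order under Hölder drift. The procedure attains this risk without knowing the order or the smoothness. The order $\log T$ is critical: below a small multiple of it, no forecast can do as well as both the best stationary and the best local one.

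**Keywords:** asymptotic efficiency, exact minimax risk, local stationarity, rolling window, Yule-Walker estimator.

**MSC subject classifications:** Primary 62M20; secondary 62M10, 62C20.

## 1 Introduction

When the dynamics of a time series change, old observations reduce the variance of a fitted model but add to its bias. Take the time-varying autoregression
$$X_t=\sum_{j\ge1}a_{t,j}X_{t-j}+\sigma_t\varepsilon_t ,\tag{1}$$
observed for $t=1,\dots,T$. To forecast $X_{T+1}$ one fits an autoregression of order $p$ to the last $N$ observations. Let $R(p,N)$ be the amount by which the mean squared prediction error of this forecast exceeds $\sigma_{T+1}^2$. The stationary choice $N=T$ can minimise $R(p,N)$ even though the process is not stationary.

Kley, Preuß and Fryzlewicz (2019) drew attention to this point and proposed to select $(p,N)$ on validation sets at the end of the sample. They proved that the decision between the stationary and the local forecast is likely to be the same on validation data and on future data. Their theorem needs a separation between population prediction errors, which do not contain the estimation variance. It therefore does not say whether the trade-off between bias and variance is resolved correctly.

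This paper has three aims.

- To construct a forecast whose excess risk is asymptotically at most $\min_{p,N}R(p,N)$, without knowing whether or how fast the process changes (Theorem 3.2 and Corollary 3.3).
- To find the exact minimax risk among all forecasts, and to attain it by the same procedure (Theorem 3.5).
- To show where this stops being possible (Theorem 3.6).

We now describe related work. For stationary series, efficient order selection is due to Shibata (1980) and, for forecasts of the same realisation, to Ing and Wei (2005). For a given model, the choice of window is studied by Pesaran and Timmermann (2007), Inoue, Jin and Rossi (2017), Hirano and Wright (2022) and Djogbenou (2026). In the locally stationary framework of Dahlhaus (1997), cross-validation is asymptotically optimal for time-integrated loss (Richter and Dahlhaus, 2019). At a single time point, Dahlhaus and Richter (2019) adapt up to a logarithmic factor. Minimax rates for time-varying autoregressions of fixed order were found by Moulines, Priouret and Roueff (2005), Giraud, Roueff and Sanchez-Perez (2015) and Roueff and Sanchez-Perez (2018). The adaptive result of Giraud et al. concerns the risk averaged over time. Brock and Nagler (2026) give rates for weighted risk minimisation under drift.

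The closest work is that of Han, Huang and Wang (2024), who compare fixed models in pairs on adaptively chosen validation windows. Their Theorem 4.3 has the same form as our Theorem 3.1(i), up to polylogarithmic factors. It assumes independent bounded data and a fixed distribution of the regressors. Capponi et al. (2025) use such comparisons to choose model class and training window jointly, again for independent batches. In a time series the regressors drift with the coefficients, and fitting, validation and forecasting all use one dependent sample. To our knowledge, neither efficient joint selection of order and window nor an exact minimax constant for the next observation was known in this setting.

Several ideas are borrowed. Comparison across scales goes back to Lepski (1990), and selection by pairwise tests is in the spirit of Birgé (2006). The optimal weights are those of Sacks and Ylvisaker (1978); see also Donoho (1994). Our lower bounds follow Pinsker (1980) and the two-point arguments of Lepski (1990) and Brown and Low (1996).

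Section 2 gives a motivating example. Section 3 describes the procedure and states the main results. Section 4 analyses the localised Yule-Walker estimator, and Section 5 concludes. All proofs are in the appendix.

## 2 Motivating example

This section is informal and is not used in the proofs. Let the order $p$ be known, let $\sigma_t=1$, and let the coefficients move linearly by a total amount $L$, measured in the prediction norm. Then
$$R(p,N)\approx \frac pN+\frac{L^2N^2}{4T^2}.$$
The best window $N^*$ is $T$ if $L^2\le2p/T$, and $(2pT^2/L^2)^{1/3}$ otherwise.

Two good coefficient vectors lie at a distance $\delta\approx(p/N^*)^{1/2}$ from each other, and their risks differ on the scale $\delta^2$. Comparing them on the last $m$ observations incurs a random error of order $\delta m^{-1/2}$ and a bias of order $\delta Lm/T$. Both are negligible if
$$N^*/p\ll m\ll N^* .$$
There is room for such an $m$ when $p$ is large, because a comparison is a one-dimensional problem while estimation is $p$-dimensional. But the range depends on $L$. For $p\ll T^{1/4}$, no single $m$ serves both $L=0$ and $L=1$. We therefore validate at all scales.

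## 3 Choosing between stationary and local forecasts: validation at all scales

### 3.1 Description of the procedure

Write $x_t=(X_{t-1},X_{t-2},\dots)^\top$. Finite vectors are padded with zeros. We write $\|\cdot\|$ for the Euclidean norm and $|b|_*=\sum_j(1+j)^{1/2}|b_j|$. The set of *scales* is $\mathcal M=\{1,2,4,\dots\}\cap[1,T/4]$. The procedure has one parameter $\lambda>0$.

**Step 1.** Form a list of $M$ candidate coefficient vectors. Each candidate $b$ has a deterministic *gap* $g(b)\in\mathcal M$. It is computed from $X_1,\dots,X_{T-2g(b)}$ and has order at most $T-2g(b)$. We call $b$ *available* at the scales $m\le g(b)$. The zero vector is in the list and is available at all scales.

**Step 2.** For each scale $m$ and each available $b$, compute
$$L_m(b)=\frac1m\sum_{t=T-2m+1}^{T-m}(X_t-b^\top x_t)^2 .$$
Put $\rho_m=(\lambda/m)^{1/2}$. Say that $\tilde b$ *beats* $b$ at scale $m$ if both are available and
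$$L_m(b)-L_m(\tilde b)>\rho_m\|b-\tilde b\|+\rho_m^2 .$$

**Step 3.** Start with the zero vector as incumbent, and go through the scales from largest to smallest. If some candidates beat the incumbent at scale $m$, replace it by the one among them with the smallest $L_m$. Break ties by position in the list. Let $\hat b_m$ be the incumbent after scale $m$.

**Step 4.** With $\hat b=\hat b_1$, forecast $X_{T+1}$ by $\hat f=\hat b^\top x_{T+1}$.

Our candidates are Yule-Walker estimators. A *taper* is a unimodal sequence $h_t\in[0,1]$ that vanishes outside $\{1,\dots,T\}$. Put
$$n=\sum_th_t^2,\qquad\hat\gamma_k=\sum_th_th_{t-|k|}X_tX_{t-|k|},\qquad G=(\hat\gamma_{i-j})_{i,j\le p},\qquad\hat\gamma=(\hat\gamma_1,\dots,\hat\gamma_p)^\top .$$
Define $b_{p,h}=G^{-1}\hat\gamma$, replaced by zero if $G$ is singular or $|G^{-1}\hat\gamma|_*>T$. We call $(p,h)$ *admissible* if $p\ge1$ and $n\ge p^3\log^2T$.

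The *full list* consists of zero and all admissible $b_{p,h}$ with
$$h_t=1\{T-N<t\le T-2g\}\qquad\text{or}\qquad h_t^2=\Big[1-\Big(\frac{T+1-t}N\Big)^\beta\Big]_+1\{t\le T-2g\},\tag{2}$$
where $N\le T$, the gap is $g\in\mathcal M$, and $\beta\in\{1/T,2/T,\dots,1\}$. For large $T$ it has at most $T^3$ members. Indicators of intervals are called *flat* tapers. The flat taper on $(T-N,T]$ gives the estimator $b_{p,N}$ of Kley et al. (2019), which is our benchmark.

### 3.2 Remarks on the procedure

**Steps 1 and 2.** A candidate is never validated on the data that produced it. The gap costs little when $g\ll N$. The threshold grows with $\|b-\tilde b\|$ because the noise in a comparison does.

**Step 3.** Large scales are precise but may be out of date, and there the procedure can make mistakes. Once it reaches a scale at which the drift is smaller than the noise, the incumbent is nearly optimal. From then on every replacement is a true improvement. The procedure does not need to know where this happens.

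**The parameter $\lambda$.** The finite-sample results need $\lambda$ to exceed an unspecified multiple of a logarithm. The asymptotic results for $\hat f$ need no knowledge of constants. For Corollary 3.4 and the infinite-order classes below one can take $\lambda=\log T\log\log T$.

### 3.3 Performance guarantee: the general case

All parameters of the process may depend on $T$, except for a constant $K\ge2$.

**Assumption 1.** For all integers $t\le T+1$, equation (1) holds and $X_t=\sum_{j\ge0}\psi_{t,j}\varepsilon_{t-j}$. The $\varepsilon_t$ are independent with mean zero, variance one and $\mathbb E\exp(\varepsilon_t^2/K^2)\le2$. Further, $1/K\le\sigma_t\le K$. The envelopes $\alpha_j=\sup_t|a_{t,j}|$ and $\bar\psi_j=\sup_t|\psi_{t,j}|$ satisfy $|\alpha|_*\le K$ and $|\bar\psi|_*\le K$.

No smoothness in $t$ is assumed, and the order may be infinite. Let $a_t=(a_{t,j})_{j\ge1}$ and $\Gamma_t=\operatorname{Cov}(x_t)$, and abbreviate $a=a_{T+1}$, $\Gamma=\Gamma_{T+1}$, $x=x_{T+1}$. The excess risk of a forecast $f=f(X_1,\dots,X_T)$ is
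$$R(f)=\mathbb E(X_{T+1}-f)^2-\sigma_{T+1}^2=\mathbb E(f-a^\top x)^2,$$
and $R(p,N)=R(b_{p,N}^\top x)$. We also use $\|v\|_\Gamma=(v^\top\Gamma v)^{1/2}$ and $d(b)=\|b-a\|_\Gamma$. Thus $d(b)^2$ is the excess risk of $b$ on an independent copy of the series. Recent drift is measured by
$$\omega(m)=\max_{T-3m<t\le T}\|a_t-a\|,\qquad\kappa(m)=\omega(m)^{1/3}+\max_{T-3m<t\le T}|\sigma_t-\sigma_{T+1}| .$$

The first result applies to any candidates, however they were obtained.

**Theorem 3.1.** Let Assumption 1 hold, and let $|b|_*\le K_1$ for all candidates. There are $c,C>0$, depending only on $K$ and $K_1$, such that the following hold for all candidates $b$ and all scales $g\le g(b)$ with $\kappa(g)\le c$.

(i) If $z\ge1$ and $\lambda\ge C(z+\log M+\log\log T)$, then with probability at least $1-e^{-z}$, simultaneously in $b$ and $g$,
$$d(\hat b)\le(1+C\kappa(g))\,d(b)+C\big(\sqrt{\lambda/g}+\omega(g)\big).$$

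(ii) If $\lambda\ge C\log(MT)$, then
$$\sqrt{R(\hat f)}\le\Big(1+C\kappa(g)+C\frac{\log T}\lambda\Big)\sqrt{\mathbb E\,d(b)^2}+C\big(\sqrt{\lambda/g}+\omega(g)\big).$$

The remainder does not involve the order of the candidates. It has the size of the error in tracking a single drifting number. In the main result the comparison is with the usual forecasts, which have no gap.

**Theorem 3.2.** Let Assumption 1 hold and use the full list. There are $c,C,T_0$, depending only on $K$, such that the following holds for $T\ge T_0$ and $\lambda\ge C\log T$. For all $(p,N)$ with $2p^3\log^2T\le N\le T$, and all scales $g\le N/4$ with $\kappa(g)\le c$,
$$\sqrt{R(\hat f)}\le\Big(1+C\Big[\kappa(g)+\sqrt{\frac gN}+\frac{\log T}\lambda+\frac1{\sqrt{\log T}}\Big]\Big)\sqrt{R(p,N)}+C\big(\sqrt{\lambda/g}+\omega(g)\big).$$

Let $\mathcal S$ be any set of pairs with $2p^3\log^2T\le N\le T$. It may include the stationary choices $(p,T)$. Let $(p^*,N^*)$ minimise $R(p,N)$ over $\mathcal S$, with minimum $R^*$.

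**Corollary 3.3.** Let Assumption 1 hold and $T\to\infty$. Suppose that $p^*/\lambda\to\infty$ and that
$$\omega(g)=o(\sqrt{R^*})\ \text{ and }\ \kappa(g)\to0\qquad\text{for every sequence }g=o(N^*).\tag{3}$$

(i) If the full list is used and $\lambda/\log T\to\infty$, then $\limsup R(\hat f)/R^*\le1$.

(ii) Let $|\mathcal S|$ be at most a fixed power of $\log T$. Use only zero and the admissible flat candidates with $(p,N)\in\mathcal S$. If $\lambda/\log\log T\to\infty$, then $d(\hat b)\le d(b_{p^*,N^*})+o_P(\sqrt{R^*})$, where $\mathbb E\,d(b_{p^*,N^*})^2\sim R^*$.

Condition (3) says that the drift over a vanishing fraction of the best window is negligible. Stationary processes satisfy it trivially. Part (ii) allows $p^*$ to be of order $\log T$, which is typical of ARMA processes.

### 3.4 Results for smooth drift

The next example covers stationarity, strong drift and every regime in between. Let $\Pi_q$ be the projection onto the first $q$ coordinates.

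**Corollary 3.4.** Let Assumption 1 hold, and put $u_t=\min\{1,(T+1-t)/T\}$. Suppose that $a_t=a+L_Tu_t^\beta v$ and $\sigma_t=s(u_t)$. Here $a$, the unit vector $v$, $\beta>0$ and the continuous function $s$ are fixed, and $L_T\ge0$ is arbitrary. Suppose that, for some $\gamma\in(0,1)$, we have $\|a-\Pi_qa\|^2\ge\exp(-q^\gamma)$ for all large $q$. Let $\mathcal S$ contain all pairs with $2p^3\log^2T\le N\le T$. Then, with the full list and $\lambda=\log T\log\log T$, we have $\limsup R(\hat f)/R^*\le1$.

We now compare with all forecasts, linear or not. Fix $\beta\in(0,1]$ and $L>0$. Consider processes that satisfy Assumption 1 with $\sigma_t=1$ and
$$\|a_t-a\|_\Gamma\le L\Big(\frac{T+1-t}T\Big)^\beta\qquad\text{for all }t\le T.\tag{4}$$
Let $\mathcal H(p,\beta,L)$ consist of those with $a_{t,j}=0$ for $j>p$. Let $\mathcal G(\gamma,\beta,L)$ consist of those with $|a_{t,j}|\le K\exp(-j^\gamma)$. Put
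$$r_T(p)=\Big(\frac{L^2}{2\beta+1}\Big)^{\frac1{2\beta+1}}\Big(\frac{(\beta+1)\,p}{\beta\,T}\Big)^{\frac{2\beta}{2\beta+1}} .$$

**Theorem 3.5.** Let $T\to\infty$.

(i) If $p\to\infty$ and $p^2r_T(p)\log^2T\to0$, then
$$\inf_f\sup_{\mathcal H(p,\beta,L)}R(f)=(1+o(1))\,r_T(p).$$

(ii) If also $\lambda/\log T\to\infty$ and $p/\lambda\to\infty$, then $\hat f$, with the full list, attains this risk.

(iii) For $\gamma\in(0,1]$, the minimax risk over $\mathcal G(\gamma,\beta,L)$ is $(1+o(1))\,r_T(p_T)$, where $p_T=\big(\frac\beta{2\beta+1}\log T\big)^{1/\gamma}$. If $\gamma<1$, it is attained by $\hat f$ with the full list and $\lambda=\log T\log\log T$.

Adaptation at a single time point usually costs a logarithmic factor. Here it does not even change the constant. The usual cost returns when the order is below $\log T$.

**Theorem 3.6.** Fix $\beta\in(0,1]$ and $L,\eta>0$, and put $\nu=2\beta/(2\beta+1)$. There is $c>0$ such that the following hold for all large $T$.

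(i) If a forecast has $R(f)\le T^{-\nu-\eta}$ under standard Gaussian white noise, then $R(f)\ge c(\log T/T)^\nu$ for some Gaussian process in $\mathcal H(1,\beta,L)$.

(ii) Let $1\le p\le\log T$. For every forecast $f$ there is a process in $\mathcal H(p,\beta,L)$ with
$$R(f)\ge c\Big(\frac{\log T}p\Big)^\nu\min_{2p^3\log^2T\le N\le T}R(p,N).$$

So, if $p$ is below a small multiple of $\log T$, the best window cannot be matched even when $p$ is known. White noise belongs to all our classes. Part (i) therefore also shows that, for such $p$, no forecast attains $r_T(p)$ for two different values of $\beta$.

## 4 Analysis of the localised Yule-Walker estimator at the forecast origin

The result of this section holds for windows of any admissible length, however strongly the process changes within them. Write $\Pi=\Pi_p$ and
$$\bar b=(\mathbb EG)^{-1}\mathbb E\hat\gamma,\qquad u=(\mathbb EG)^{-1}(\hat\gamma-G\bar b),\qquad Q=d(\bar b)^2+\mathbb E\|u\|_\Gamma^2 .$$
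Thus $Q$ is the squared bias plus the variance of the linearised estimator. For a random variable or vector $Z$, let $\|Z\|_{L^q}=(\mathbb E\|Z\|^q)^{1/q}$.

**Theorem 4.1.** Let Assumption 1 hold, let $(p,h)$ be admissible, and put $b=b_{p,h}$. There are $c,C,T_0$, depending only on $K$, such that the following hold for $T\ge T_0$.

(i) With probability at least $1-T^{-20}$, we have $b=G^{-1}\hat\gamma$, $\|G^{-1}\|\le C/n$ and $|b|_*\le C$.

(ii) Both $R(b^\top x)^{1/2}$ and $\|d(b)\|_{L^2}$ are within $C\{p/(n\log T)\}^{1/2}$ of $Q^{1/2}$.

(iii) We have $\mathbb E\|u\|_\Gamma^2\le Cp/n$ and
$$d(\bar b)\le C\Big(\|a-\Pi a\|+\max_{t:\,h_t>0}\|a_t-a\|+\frac pn\Big).$$
For flat tapers, also $\mathbb E\|u\|_\Gamma^2\ge c(p-C)/n$.

(iv) Let $N\ge2p^3\log^2T$ and $g\le N/4$. If $b=b_{p,N}$ and $b^g$ uses the flat taper on $(T-N,T-2g]$, then
$$\|b^g-b\|_{L^2}\le C\frac gN\big(\|d(b)\|_{L^2}+\omega(g)\big)+C\frac{\sqrt{gp}+p}N .$$

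## 5 Conclusion

When the best order grows faster than $\log T$ and the drift is regular, it costs nothing to first order not to know the order, the window, or whether the series is stationary. Validation at all scales matches the best Yule-Walker forecast and attains the exact minimax risk. For orders below a small multiple of $\log T$, no method can match the best window on all processes.

The results concern one-step forecasts of linear processes away from unit roots. We have not determined the constant at which the transition occurs when $p$ is proportional to $\log T$. Nor have we studied the choice of $\lambda$ in small samples.

## Appendix A: Proofs

### A.1 Outlook

Section A.2 contains two lemmas, which give Theorem 3.1 in Section A.3. Theorem 4.1 is proved independently in Section A.4. The other results are derived from these two theorems in Sections A.5 to A.7.

Constants $c,C$ may change from line to line and depend only on the fixed constants of the statement being proved. For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm. Let $\mathcal F_s=\sigma(\varepsilon_t:t\le s)$. The norm $|\cdot|_*$ is submultiplicative under convolution, and $|\Pi v|_*\le2p\|v\|$. We use four basic facts.

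*Covariances.* Write $X=\Psi\varepsilon$ and $\varepsilon=AX$, where $A_{tt}=1/\sigma_t$ and $A_{t,t-j}=-a_{t,j}/\sigma_t$. Both matrices are lower triangular and $A\Psi=I$. Hence their principal blocks on any interval of indices are inverse to each other, and $\Psi A=I$. Summing over diagonals gives $\|A\|,\|\Psi\|\le C$. Therefore
$$c\|v\|^2\le\operatorname{Var}\Big(\sum_tv_tX_t\Big)\le C\|v\|^2,\qquad cI\le\Gamma_t\le CI.\tag{5}$$

*Decay.* We have $|\operatorname{Cov}(X_t,X_{t-k})|\le\bar\gamma_k:=\sum_j\bar\psi_j\bar\psi_{j+k}$, and $|\bar\gamma|_*\le K^2$.

*Quadratic forms.* The Hanson-Wright inequality (Rudelson and Vershynin, 2013) states that, for a deterministic matrix $B$ and $y>0$,
$$\mathbb P\big(|\varepsilon^\top B\varepsilon-\mathbb E\varepsilon^\top B\varepsilon|>C(\|B\|_F\sqrt y+\|B\|y)\big)\le2e^{-y}.\tag{6}$$
It extends by approximation to the infinite matrices of finite rank used here. As $\|\Psi\|\le C$, it also holds with $X$ in place of $\varepsilon$. In particular, the centred form has $L^8$ norm at most $C\|B\|_F$.

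*Conditional means.* For $t>s$, the sub-Gaussian norm of $\mathbb E[X_t\mid\mathcal F_s]$ is at most
$$C\Big(\sum_{j\ge t-s}\bar\psi_j^2\Big)^{1/2}\le C(1+t-s)^{-1/2}.\tag{7}$$
The squares of the left-hand side sum over $t>s$ to at most $C\sum_jj\bar\psi_j^2\le C$.

### A.2 Two technical lemmas

**Lemma A.1.** For $T-2m<t\le T$ and all $v,w$,
$$|v^\top(\Gamma_t-\Gamma)w|\le C\kappa(m)\|v\|\|w\|+C|v|_*|w|_*/m .$$

*Proof.* Write $v^\top x_t=\sum_{k\ge1}\xi_k\varepsilon_{t-k}$. Then $|\xi|_*\le K|v|_*$, so $\sum_{k>m}\xi_k^2\le C|v|_*^2/m$. Let $\Psi_t$ and $A_t$ be the principal blocks with indices $t-1,\dots,t-m$. Then $(\xi_1,\dots,\xi_m)^\top=\Psi_t^\top\Pi_mv$, and hence
$$v^\top\Gamma_tw=(\Pi_mv)^\top\Psi_t\Psi_t^\top\Pi_mw+O(|v|_*|w|_*/m).$$
The same holds at $T+1$. Since $\Psi_t=A_t^{-1}$, we have $\|\Psi_t-\Psi_{T+1}\|\le C\|A_t-A_{T+1}\|$. Bound the first $J$ diagonals of $A_t-A_{T+1}$ by the drift, and the others by the envelope $\alpha$. This gives
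$$\|A_t-A_{T+1}\|\le C\Big(J\omega(m)+J^{-1/2}+\max_{T-3m<s\le T}|\sigma_s-\sigma_{T+1}|\Big).$$
Take $J=\lceil\omega(m)^{-2/3}\rceil$, or let $J\to\infty$ if $\omega(m)=0$. ∎

**Lemma A.2.** Let $b,\tilde b$ be $\mathcal F_{T-2m}$-measurable with $|b|_*,|\tilde b|_*\le K_1$, and let $y\ge1$. There is a constant $C_0\ge1$ such that, with probability at least $1-Ce^{-y}$,
$$\begin{aligned}&\big|L_m(b)-L_m(\tilde b)-d(b)^2+d(\tilde b)^2\big|\\&\qquad\le C_0\|b-\tilde b\|\Big(\sqrt{y/m}+\omega(m)+\kappa(m)\big(d(b)+d(\tilde b)\big)\Big)+C_0\,y/m .\end{aligned}\tag{8}$$

*Proof.* Put $s=T-2m$. We have $m(L_m(b)-L_m(\tilde b))=\langle UX,VX\rangle$. Here $U$ and $V$ apply the filters $(0,\tilde b-b)$ and $(2,-b-\tilde b)$ at the times $s<t\le s+m$. They satisfy $\|U\|,\|V\|\le C$ and $\|U\|_F=\sqrt m\,\|b-\tilde b\|$.

Write $X=Y+H$ with $H_t=\mathbb E[X_t\mid\mathcal F_s]$. Then $Y$ is independent of $\mathcal F_s$. By Minkowski's inequality, $\|UH\|,\|VH\|\le CW$, where
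$$W^2=\sup_{j\ge0}\frac1{1+j}\sum_{s-j<t\le T}H_t^2 .$$
By (7), the sum over $t>s$ has bounded sub-exponential norm. By (6), for $j\ge1$ we have $\sum_{s-j<t\le s}X_t^2\le C(j+y)$ with probability at least $1-2e^{-y-j}$. Hence $\mathbb P(W^2>Cy)\le Ce^{-y}$, and $\mathbb EW^2\le C$.

Condition on $\mathcal F_s$ and suppose that $W^2\le Cy$. Then $|\langle UH,VH\rangle|\le Cy$. The terms $\langle UY,VH\rangle$ and $\langle UH,VY\rangle$ are centred and sub-Gaussian with norm at most $CW$. By (6), $\langle UY,VY\rangle$ concentrates around its conditional mean. So, with conditional probability at least $1-Ce^{-y}$,
$$\big|\langle UX,VX\rangle-\mathbb E[\langle UY,VY\rangle\mid\mathcal F_s]\big|\le C\big(\|b-\tilde b\|\sqrt{my}+y\big).$$

For deterministic $b,\tilde b$, the mean of $\langle UY,VY\rangle$ is $\mathbb E\langle UX,VX\rangle-\mathbb E\langle UH,VH\rangle$. The second term is $O(1)$. The first equals $\sum_t(b-\tilde b)^\top\Gamma_t(b+\tilde b-2a_t)$. Each summand equals
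$$d(b)^2-d(\tilde b)^2+(b-\tilde b)^\top(\Gamma_t-\Gamma)(b+\tilde b-2a)+2(b-\tilde b)^\top\Gamma_t(a-a_t).$$
Lemma A.1 and (5) complete the proof. ∎

### A.3 Proof of Theorem 3.1

Put $y=\lambda/(64C_0^2)$. Let $E$ be the event that (8) holds for all scales and all available pairs. Then $\mathbb P(E^c)\le CM^2(\log T)e^{-y}$. This is at most $e^{-z}$ in (i) and at most $T^{-4}$ in (ii).

No candidate beats $\hat b_m$ at scale $m$. This is clear if there was no replacement. Otherwise, by the triangle inequality, a candidate that beats $\hat b_m$ also beats the previous incumbent. It has a smaller $L_m$ than $\hat b_m$, which contradicts Step 3.

**The last reliable scale.** Fix a candidate $b^\circ$ and a scale $g\le g(b^\circ)$, and put $D=d(b^\circ)\le C$. By (5), $\|b-\tilde b\|\le C_2(d(b)+d(\tilde b))$ for a constant $C_2$. Put $C_1=3C_2+5$ and $\theta=1/(4C_1)$, and assume $\kappa(g)\le\theta/(2C_0)$. Call a scale $m$ *reliable* if
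$$C_0\,\omega(m)\le\rho_m/8\qquad\text{and}\qquad C_0\,\kappa(m)(D+\rho_m)\le\theta\rho_m .$$
Scales below a reliable scale are reliable, and $m=1$ is reliable because $\lambda\ge C$. Let $m^\circ$ be the largest reliable scale not exceeding $g$. Either $m^\circ=g$, or $2m^\circ\le g$ is not reliable. In the second case $\rho_{2m^\circ}\le C(\omega(g)+\kappa(g)D)$. In both cases
$$D':=D+C_1\rho_{m^\circ}\le(1+C\kappa(g))D+C(\rho_g+\omega(g)).\tag{9}$$
On $E$, at a reliable scale $m$, the right-hand side of (8) is at most
$$\|b-\tilde b\|\Big(\rho_m/4+C_0\kappa(m)\big(d(b)+d(\tilde b)\big)\Big)+\rho_m^2/8 .\tag{10}$$

**The incumbent at scale $m^\circ$ is nearly optimal.** Work on $E$, and write $b=\hat b_{m^\circ}$, $\rho=\rho_{m^\circ}$, $\kappa=\kappa(m^\circ)$. Since $b^\circ$ does not beat $b$, (10) gives
$$d(b)^2-D^2\le\|b-b^\circ\|\big(\tfrac54\rho+C_0\kappa(d(b)+D)\big)+\tfrac98\rho^2 .$$
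If $d(b)\ge D+\rho$, divide by $d(b)+D$ and use reliability to get
$$d(b)-D\le C_2\big(\tfrac54\rho+\theta(d(b)-D)+2\theta\rho\big)+\tfrac98\rho .$$
As $C_2\theta\le1/12$, it follows in either case that $d(\hat b_{m^\circ})\le D'$.

**Later replacements are improvements.** Let $m<m^\circ$ and $d(b)\le D'$, and suppose that $\tilde b$ beats $b$ at scale $m$. Reliability gives
$$2C_0\kappa(m)d(b)\le2C_1C_0\kappa(m)(D+\rho_m)\le\rho_m/2 .$$
So, by (10),
$$d(b)^2-d(\tilde b)^2\ge\tfrac78\rho_m^2-C_0\kappa(m)\|b-\tilde b\|\big(d(\tilde b)-d(b)\big).$$
If $d(\tilde b)\ge d(b)$, the subtracted term is at most $C_2\theta(d(\tilde b)^2-d(b)^2)$, which is contradictory. Hence $d(\tilde b)<d(b)$ and
$$d(\tilde b)^2\le d(b)^2-\tfrac78\rho_m^2 .\tag{11}$$
By induction, on $E$ we have $d(\hat b_m)\le D'$ for all $m\le m^\circ$. With (9), this proves (i).

**The same realisation.** Let $\tau$ be the largest scale not exceeding $\max\{1,\lambda/D'^2\}$. Then $\tau\le m^\circ$ and $1/\tau\le2D'^2/\lambda$. For $m<\tau$ we have $\rho_m^2\ge2D'^2$, so (11) rules out a replacement. Hence $\hat b=\hat b_\tau$ on $E$.

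The variable $\tau$ is a function of $b^\circ$, so it is $\mathcal F_{T-2g}$-measurable. The incumbent $\hat b_m$ is $\mathcal F_{T-m}$-measurable. Put $\hat x^{(m)}=\mathbb E[x\mid\mathcal F_{T-m}]$. The vector $x-\hat x^{(m)}$ is independent of $\mathcal F_{T-m}$ and has covariance at most $\Gamma$. Therefore
$$\mathbb E\big[((\hat b_m-a)^\top x)^2\mid\mathcal F_{T-m}\big]\le d(\hat b_m)^2+\big((\hat b_m-a)^\top\hat x^{(m)}\big)^2\le d(\hat b_m)^2+CZ^2/m,$$
where
$$Z=\max_{m\in\mathcal M}\sup_{j\ge1}\Big(\frac m{1+j}\Big)^{1/2}|\hat x^{(m)}_j| .$$
By (7), the term with indices $(m,j)$ has sub-Gaussian norm at most $C\min\{1,(m/j)^{1/2}\}$. Hence $\mathbb P(Z>v)\le CTe^{-cv^2}$ for $v\ge1$. Summing over the events $\{\tau=m\}$ gives
$$R(\hat f)\le\mathbb E\big[d(\hat b_\tau)^2+CZ^2/\tau\big]+\mathbb E\big[((\hat b-a)^\top x)^21_{E^c}\big].$$
On $E\cap\{Z^2\le C\log T\}$, the first integrand is at most $(1+C\log T/\lambda)D'^2$. The complement of this event has probability at most $CT^{-4}$. Also $d(\hat b_\tau)\le C$ and $|(\hat b-a)^\top x|\le C\sup_j(1+j)^{-1/2}|x_j|$, and this supremum has a bounded fourth moment. By the Cauchy-Schwarz inequality,
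$$R(\hat f)\le(1+C\log T/\lambda)\,\mathbb ED'^2+C/T .$$
Now (9) and $1/T\le\lambda/g$ give (ii). ∎

### A.4 Proof of Theorem 4.1

Put $\zeta_k=\hat\gamma_k-\mathbb E\hat\gamma_k$, $S(v)=\hat\gamma-Gv$ and $\bar S(v)=\mathbb E\hat\gamma-(\mathbb EG)v$. For $v\in\mathbb R^p$, let $\phi=(\phi_0,\dots,\phi_p)=(1,-v)$, with $\phi_j=0$ for other $j$. Then $S(v)_i=\sum_j\phi_j\hat\gamma_{i-j}$, and Young's inequality gives
$$\|S(v)-\bar S(v)\|\le C|\phi|_*\Big(\sum_{k=0}^p\zeta_k^2\Big)^{1/2},\qquad\|G-\mathbb EG\|\le2\sum_{k=0}^p|\zeta_k| .\tag{12}$$
We can write $\hat\gamma_{i-j}=\sum_th_{t-i}h_{t-j}X_{t-i}X_{t-j}$. Since $h$ has total variation at most $2$,
$$\sum_t|h_{t-i}h_{t-j}-h_t^2|\le4p\qquad(0\le i,j\le p).\tag{13}$$
So, replacing the weights by $h_t^2$ changes the mean of entry $(i,j)$ by at most $4p\bar\gamma_{|i-j|}$. As $\bar\gamma$ is summable, we have in norm
$$\mathbb EG=\sum_th_t^2\,\Pi\Gamma_t\Pi+O(p),\qquad\bar S(v)=\sum_th_t^2\,\Pi\Gamma_t(a_t-v)+O(p\|\phi\|).\tag{14}$$
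Finally, $v^\top Gv=\sum_t(\sum_jv_jh_{t-j}X_{t-j})^2$. By (5), $cnI\le\mathbb EG\le CnI$.

**Proof of (i).** We first show that $|\bar b|_*\le C$, by an argument of Brandenburg (1975). For a $p\times p$ matrix $B$, put
$$|B|_*=\sum_{k\in\mathbb Z}(1+|k|)^{1/2}\max_{i-j=k}|B_{ij}|,$$
and let $|B|_0$ be the same sum without weights. The norm $|\cdot|_*$ is submultiplicative, $|Bv|_*\le|B|_*|v|_*$, and $|B^2|_*\le2|B|_*|B|_0$.

Suppose that $\|B\|\le\varrho$ and $|B|_*\le\varrho w$ with $w\ge1$. Splitting the diagonals at $|k|=\lceil w^{2/3}\rceil$ gives $|B|_0\le4\varrho w^{2/3}$. So $|B^2|_*\le8\varrho^2w^{5/3}$.

Take $B=I-\mathbb EG/(Cn)$ with $C$ large. Then $\|B\|\le\varrho$ for a constant $\varrho\in(0,1)$. Also $|B|_*\le C$, because $|\mathbb E\hat\gamma_k|\le n\bar\gamma_{|k|}$. Iteration gives $|B^{2^l}|_*\le\varrho^{2^l}\exp(C(5/3)^l)$. Hence $(I-B)^{-1}=\prod_{l\ge0}(I+B^{2^l})$ has norm $|\cdot|_*$ at most $C$. Since $|\mathbb E\hat\gamma|_*\le Cn$, we obtain $|\bar b|_*\le C$.

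By (6), $\|\zeta_k\|_{L^8}\le C\sqrt n$, and the event $F=\{\max_{k\le p}|\zeta_k|\le C\sqrt{n\log T}\}$ has probability at least $1-T^{-20}$. On $F$, (12) and admissibility give $\|G-\mathbb EG\|\le Cn/\sqrt{\log T}$. So $\|G^{-1}\|\le C/n$ for $T\ge T_0$. Since $\bar S(\bar b)=0$, the vector $G^{-1}\hat\gamma-\bar b=G^{-1}S(\bar b)$ has norm at most $C(p\log T/n)^{1/2}$. Its norm $|\cdot|_*$ is therefore at most $C(p^3\log T/n)^{1/2}\le C$. This proves (i).

**Proof of (ii).** By (12), $\|u\|_{L^8}\le C\sqrt{p/n}$. On $F$ we have $b-\bar b-u=G^{-1}(\mathbb EG-G)u$, so
$$\|(b-\bar b-u)1_F\|_{L^4}\le Cp^{3/2}/n .$$
Put $e=\{p/(n\log T)\}^{1/2}$. We have $\|\Pi x\|_{L^4}\le C\sqrt p$ and $p^2/n\le e$. The event $F^c$ contributes $O(T^{-4})$ to the $L^2$ norms, because $|b|_*\le T$. So we may replace $b$ by $\bar b+u$ in both quantities, at a cost of $Ce$. As $\mathbb Eu=0$, we have $\mathbb E\,d(\bar b+u)^2=Q$. This settles $\|d(b)\|_{L^2}$.

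For the other quantity, let $q=2\lceil\sqrt n\rceil$. Then $q\ge2p$, and both $p/q$ and $pq/n$ are at most $C/\log T$. Split $u=u_0+u_1$, where $u_0$ is built from the centred terms of the $\zeta_k$ with $t\le T-q$. Then $u_0$ is centred and $\mathcal F_{T-q}$-measurable, and $\|u_1\|_{L^4}\le C\sqrt{pq}/n$. Let $\hat x=\mathbb E[x\mid\mathcal F_{T-q}]$. By (7), $\|\Pi\hat x\|_{L^4}\le C\sqrt{p/q}$. Hence $u_1^\top x$ and $u_0^\top\hat x$ have $L^2$ norm at most $Ce$.

What remains is $(\bar b-a)^\top x+u_0^\top(x-\hat x)$. Its two terms are uncorrelated, since $x-\hat x$ is centred and independent of $\mathcal F_{T-q}$, and $\mathbb Eu_0=0$. Its second moment is therefore
$$d(\bar b)^2+\mathbb E\|u_0\|_\Gamma^2-\mathbb E\,u_0^\top\operatorname{Cov}(\hat x)u_0 .$$
The last term is at most $C(p/q)(p/n)\le Ce^2$, and $\|u-u_0\|_{L^2}\le Ce$. This proves (ii).

**Proof of (iii).** The upper bound on $\mathbb E\|u\|_\Gamma^2$ was shown above. By (14) and $\bar S(\bar b)=0$,
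$$\sum_th_t^2\,\Pi\Gamma_t(\bar b-\Pi a)=\sum_th_t^2\,\Pi\Gamma_t(a_t-\Pi a)+O(p).\tag{15}$$
With (5), this gives the bound on $d(\bar b)$.

Now let $h$ be the indicator of an interval $\mathcal J$ of length $n$, and let $\phi=(1,-\bar b)$. Then $S(\bar b)_i=X^\top B_iX$, where $B_i$ is the symmetric Toeplitz matrix on $\mathcal J$ with entries $(\phi_{i-k}+\phi_{i+k})/2$ on the diagonals $\pm k$. The diagonals $\pm i$ alone give
$$\sum_{i\le p}\|B_i\|_F^2\ge\frac n4\sum_{i\le p}(1+\phi_{2i})^2\ge\frac n4\Big(\frac p2-\|\phi\|^2\Big).$$
Put $M_i=\Psi^\top B_i\Psi$. By (5), $\|M_i\|_F\ge c\|B_i\|_F$. By independence,
$$\operatorname{Var}(\varepsilon^\top M_i\varepsilon)\ge2\|M_i\|_F^2-2\sum_s(M_i)_{ss}^2 .$$
We have $\sum_i(B_i)_{tt'}^2\le\|\phi\|^2$ for all $t,t'$. So Minkowski's inequality gives
$$\sum_s\sum_i(M_i)_{ss}^2\le\|\phi\|^2\sum_s\Big(\sum_{t\in\mathcal J}|\Psi_{ts}|\Big)^4\le Cn .$$
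Thus $\mathbb E\|S(\bar b)\|^2\ge cn(p-C)$, and the lower bound follows.

**Proof of (iv).** Mark the quantities for the shorter window by a superscript $g$. On $F\cap F^g$ we have $S(b)=0$, and so
$$b^g-b=(G^g)^{-1}\big(S^g(b)-S(b)\big).$$
By (14), $\|\bar S^g(b)-\bar S(b)\|\le Cg(d(b)+\omega(g))+Cp$. As in (12), the centred part of $S^g(b)-S(b)$ is at most $C(\sum_k(\zeta_k-\zeta_k^g)^2)^{1/2}$. Each $\zeta_k-\zeta_k^g$ is a sum of $2g$ centred products, so by (6) this bound has $L^2$ norm at most $C\sqrt{gp}$. The complement of $F\cap F^g$ contributes $O(T^{-9})$. ∎

### A.5 Proofs of Theorem 3.2 and Corollaries 3.3 and 3.4

Set to zero every candidate whose norm $|\cdot|_*$ exceeds the constant in Theorem 4.1(i). The modified list satisfies the conditions of Theorem 3.1. It equals the actual list with probability at least $1-T^{-17}$. All candidates have $|b|_*\le T$, so the modification changes $R(\hat f)$ and $\mathbb E\,d(b)^2$ by $O(T^{-6})$. Hence Theorem 3.1(ii) holds for the full list. Likewise, part (i) holds for any sublist, with $T^{-17}$ added to the exceptional probability.

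**Theorem 3.2.** Theorem 4.1(ii) and (iii) give, for $T\ge T_0$,
$$\sqrt{p/N}\le C\big(\sqrt{R(p,N)}+N^{-1/2}\big).\tag{16}$$
The vector $b^g$ of Theorem 4.1(iv) is a candidate with gap $g$. By parts (ii) and (iv) of that theorem,
$$\|d(b^g)\|_{L^2}\le\Big(1+C\frac gN\Big)\sqrt{R(p,N)}+C\omega(g)+C\sqrt{\frac pN}\Big(\sqrt{\frac gN}+\frac1{\sqrt{\log T}}\Big).$$
Insert this in Theorem 3.1(ii), and use (16) and $1/N\le\lambda/g$. ∎

**Corollary 3.3.** Since $p^*\to\infty$, Theorem 4.1 gives $R^*\sim Q\sim\mathbb E\,d(b_{p^*,N^*})^2$ and $R^*\ge cp^*/N^*$. Choose a scale $g$ within a factor two of $N^*(\lambda/p^*)^{1/2}$. Then $g=o(N^*)$ and $\lambda/g=o(R^*)$. Part (i) follows from Theorem 3.2 and (3).

For (ii), Theorem 4.1(iv) gives $\|b^g-b_{p^*,N^*}\|_{L^2}=o(\sqrt{R^*})$. Apply Theorem 3.1(i) to $b^g$, with $z$ a small multiple of $\lambda$. ∎

**Corollary 3.4.** The envelope condition bounds $L_T$ and gives $\|a-\Pi_qa\|^2\le K^2/q$. Theorem 4.1 with $p=\lceil T^{1/10}\rceil$ and $N=\lceil T^{1/2}\rceil$ therefore gives $R^*\le T^{-c}$.

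At the best pair, $Q\ge c\|a-\Pi_{p^*}a\|^2$. If $p^*$ were bounded along a subsequence, Theorem 4.1(ii) would keep $R^*$ away from zero. So $p^*\to\infty$ and $R^*\sim Q$. Then $\exp(-(p^*)^\gamma)\le CT^{-c}$, which gives $p^*/\lambda\to\infty$.

It remains to check (3). By (14), at the best pair,
$$\sum_{T-N^*<t\le T}\Pi\Gamma_t(\bar b-a)=L_T\sum_{T-N^*<t\le T}u_t^\beta\,\Pi\Gamma_tv+O(p^*).$$
Take the inner product with $v$. Since $\Pi v\to v$, we have $(\Pi v)^\top\Gamma_tv\ge c$ for large $T$. Hence
$$L_T(N^*/T)^\beta\le C\big(d(\bar b)+p^*/N^*\big)\le C\sqrt{R^*}.$$
Now $\omega(g)\le L_T(3g/T)^\beta$ and the continuity of $s$ give (3). ∎

### A.6 Proof of Theorem 3.5

Write $r=r_T(p)$ and put
$$N=\Big\lceil\frac{(\beta+1)p}{\beta r}\Big\rceil,\qquad\Delta=L(N/T)^\beta,\qquad w_t=\Big[1-\Big(\frac{T+1-t}N\Big)^\beta\Big]_+ .$$
Then $\Delta^2\sim(2\beta+1)r$, $N=o(T)$ and $p^3\log^2T=o(N)$. Riemann sums over $t\le T$ give
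$$\begin{gathered}\sum w_t\sim\frac{\beta N}{\beta+1},\qquad\sum w_t^2\sim\frac{2\beta^2N}{(\beta+1)(2\beta+1)},\\\sum w_t\Big(\frac{T+1-t}N\Big)^\beta\sim\frac{\beta N}{(\beta+1)(2\beta+1)} .\end{gathered}\tag{17}$$

**Upper bound.** For use in (iii), we allow infinite order and require only $\sup_t\|a_t-\Pi a_t\|=o(\sqrt r)$. All estimates are uniform over the class. Take the second taper in (2), with any $0\le g=o(N)$ and with exponent $\lceil\beta T\rceil/T$. It is admissible, and (17) holds with $h_t^2$ in place of $w_t$.

By Lemma A.1 with $m=N$, on the window we have
$$\|\Pi(\Gamma_t-\Gamma)\Pi\|\le C\big(\kappa(N)+p^2/N\big)\to0 .$$
So (15), (4) and (17) give
$$d(\bar b)\le\frac{1+o(1)}n\sum_th_t^2\|a_t-a\|_\Gamma+o(\sqrt r)\le(1+o(1))\frac\Delta{2\beta+1}.$$

For the variance, write the centred variable $S(\bar b)_i$ as
$$\sum_th_t^2X_{t-i}\varepsilon_t+\sum_th_t^2X_{t-i}(a_t-\bar b)^\top x_t+\sum_j\phi_j\sum_t(h_{t-i}h_{t-j}-h_t^2)X_{t-i}X_{t-j}.$$
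The second term has standard deviation at most $C(\sum_th_t^4\|a_t-\bar b\|^2)^{1/2}=o(\sqrt N)$. By (13), the third has standard deviation $O(\sqrt p)=o(\sqrt N)$. The first terms are sums of martingale differences, with covariance matrix $\sum_th_t^4\,\Pi\Gamma_t\Pi$. By (14), $\mathbb EG/n=\Pi\Gamma\Pi+o(1)$. Therefore
$$\mathbb E\|u\|_\Gamma^2\sim\frac{p\sum_th_t^4}{n^2}\sim\frac{2(\beta+1)p}{(2\beta+1)N}\sim\frac{2\beta}{2\beta+1}\,r .$$
Adding the squared bias gives $Q\le(1+o(1))r$. With $g=0$, Theorem 4.1(ii) yields the upper bound in (i).

For (ii), take a scale $g$ within a factor two of $N(\lambda/p)^{1/2}$. The estimator is then in the full list. We have $\lambda/g=o(r)$, $\omega(g)\le C(g/N)^\beta\Delta=o(\sqrt r)$ and $\kappa(g)\to0$. Theorems 3.1(ii) and 4.1(ii) give $R(\hat f)\le(1+o(1))r$.

**Lower bound.** Take Gaussian innovations and $a_t=w_t\vartheta$ with $\vartheta\in\mathbb R^p$. Then $a=\vartheta$, and $X_t=\varepsilon_t$ for $t\le T+1-N$. Fix $\epsilon\in(0,1/2)$ and let $\Theta=\{\vartheta:\|\vartheta\|\le(1-\epsilon)\Delta\}$.

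On $\Theta$ we have $|\vartheta|_*\le2p\Delta\to0$. The Neumann series for $\Psi=A^{-1}$ gives $|\bar\psi|_*\le(1-|\vartheta|_*)^{-1}$ and $\|\Gamma_t-I\|\to0$, uniformly. Further,
$$\|a_t-a\|=(1-w_t)\|\vartheta\|\le(1-\epsilon)L\Big(\frac{T+1-t}T\Big)^\beta .$$
So these processes belong to $\mathcal H(p,\beta,L)$ for large $T$.

Give $\vartheta$ the prior $\mathcal N(0,s^2I_p)$ with $s^2=(1-2\epsilon)^2\Delta^2/p$. Since $p\to\infty$, the prior probability of $\Theta$ tends to one. The log-likelihood of $X_1,\dots,X_T$ is quadratic in $\vartheta$. Hence the posterior law of $\vartheta^\top x$ is exactly Gaussian, with variance
$$v_T=(\Pi x)^\top(s^{-2}I+P)^{-1}\Pi x,\qquad P=\sum_{t\le T}w_t^2(\Pi x_t)(\Pi x_t)^\top .$$
Uniformly on $\Theta$, (6) gives $\|\Pi x\|^2/p\to1$ in probability and $\|P-\mathbb EP\|_F=O_P(p\sqrt N)=o_P(N)$. Also $\|\mathbb EP\|\le(1+o(1))\sum w_t^2$. By (17), $\Delta^2\sum w_t^2/p\to2\beta$. So, under the joint law of $\vartheta$ and the data,
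$$v_T\ge\frac{(1-o_P(1))\,p}{s^{-2}+\sum w_t^2}\ge(1-o_P(1))(1-2\epsilon)^2\frac{\Delta^2}{2\beta+1}.$$

The posterior probability of $\Theta$ tends to one in probability. For a standard normal $\xi$ and events $B$, we have $\inf_z\mathbb E[(\xi-z)^21_B]\to1$ as $\mathbb P(B)\to1$, uniformly in $B$. Apply this conditionally on the data. For every forecast $f$ we get
$$\sup_\Theta R(f)\ge\mathbb E\big[(f-\vartheta^\top x)^21_\Theta\big]\ge(1-o(1))(1-2\epsilon)^2r,$$
where the $o(1)$ does not depend on $f$. Letting $\epsilon\to0$ proves (i).

**Part (iii).** For $p$ of order $p_T$, both $\sqrt r$ and $\Delta$ equal $\exp(-p_T^\gamma)$ up to powers of $\log T$. With $p=\lceil(1+\epsilon)p_T\rceil$, the coefficients beyond lag $p$ have norm $o(\sqrt r)$. So the upper bound applies, and for $\gamma<1$ we have $p/\lambda\to\infty$. With $p=\lfloor(1-\epsilon)p_T\rfloor$, we have $\Delta\le\exp(-p^\gamma)$ for large $T$. So the processes in the lower bound belong to $\mathcal G(\gamma,\beta,L)$. Let $\epsilon\to0$. ∎

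### A.7 Proof of Theorem 3.6

Let $N$ be the largest integer for which $\Delta=L(N/T)^\beta$ satisfies $N\Delta^2\le\eta\log T$. Then $\Delta^2$ is of exact order $(\log T/T)^\nu$. Define $w_t$ as in Section A.6. Let $P_0$ be the law of the data under white noise. Let $P_1$ be their law under the Gaussian process with $a_{t,1}=w_t\Delta/2$ and no other non-zero coefficients. For large $T$ this process lies in $\mathcal H(1,\beta,L)$ and has $1\le\mathbb EX_t^2\le2$. Hence
$$\operatorname{KL}(P_1,P_0)=\frac12\sum_{t\le T}a_{t,1}^2\,\mathbb E_1X_{t-1}^2\le\frac\eta4\log T .$$

Let $B=\{|X_T|\ge1/4,\ |f|\ge\Delta|X_T|/4\}$. By Markov's inequality and the hypothesis, $P_0(B)\le256\,T^{-\nu-\eta}/\Delta^2\le T^{-\eta}$ for large $T$. The data-processing inequality gives
$$P_1(B)\le\frac{\operatorname{KL}(P_1,P_0)+\log2}{\eta\log T}\le\frac14+o(1).$$
Also $P_1(|X_T|\ge1/4)\ge0.8$. So, with $P_1$-probability at least $1/2$, we have $|X_T|\ge1/4$ and $|f|<\Delta|X_T|/4$. On this event $|f-a^\top x|\ge\Delta/16$. Thus $R(f)\ge\Delta^2/512$ under $P_1$, which proves (i).

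For (ii), Theorem 4.1 gives $R(p,T)\le Cp/T$ under white noise. On $\mathcal H(p,\beta,L)$ it gives $R(p,N)\le C(p/N+(N/T)^{2\beta})$, so $\min_NR(p,N)\le C(p/T)^\nu$. Take $\eta=(1-\nu)/2$. If $f$ violates the hypothesis of (i), the claim holds for white noise. Otherwise it holds for the process in (i). ∎
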